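\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\opX}{\mathsf{X}}
\newcommand{\opF}{\mathsf{F}}
\newcommand{\opG}{\mathsf{G}}
\newcommand{\opU}{\mathbin{\mathsf{U}}}
\newcommand{\opW}{\mathbin{\mathsf{W}}}
\newcommand{\opM}{\mathbin{\mathsf{M}}}
\newcommand{\opR}{\mathbin{\mathsf{R}}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\thr}{\mathit{Th}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\proofof}[1]{\medskip\noindent\textit{Proof of #1.}\ }
\newcommand{\myclaim}[2]{\smallskip\noindent\underline{Claim #1:} \textit{#2}\par\smallskip}

\title{Two Floors Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Polynomial Rank Bounds for the Normalisation of\\ Linear Temporal Logic}
\titlerunning{Polynomial Rank Bounds for the Normalisation of LTL}
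\institute{}

\begin{document}
\maketitle

\begin{abstract}
Every formula of linear temporal logic (LTL) has an equivalent in the
class~$\Delta_2$, where least and greatest fixpoint operators alternate at most
once. The best known normalisation procedures are exponential. We show that the
exponential blow-up can be avoided. First, we assign \emph{ranks} to words and
obtain a normal form with one disjunct per rank. Second, we use the structure
of the formula to bound the ranks by a polynomial. As a result, a formula of
length~$n$ can be converted, in polynomial time, into an equivalent $\Delta_2$
formula with $n^{\bigO(1)}$ distinct subformulae, whose length when written out
in full is $n^{\bigO(\log n)}$. It follows that deterministic automata for LTL
need only polynomially many Rabin pairs or priorities. We also prove that the
blow-up is necessarily exponential when the input is measured by the number of
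its distinct subformulae.
\end{abstract}

\section{Introduction}

Normal forms for \emph{linear temporal logic} (LTL) have been studied since
1985, when Lichtenstein, Pnueli, and Zuck~\cite{LPZ85} proved that every formula
is equivalent to a Boolean combination of formulae $\opG\opF\psi$ with $\psi$
referring only to the past. Chang, Manna, and Pnueli~\cite{CMP92} derived a
counterpart for the usual LTL without past operators: every formula has an
equivalent in the class~$\Delta_2$, where least and greatest fixpoint operators
alternate at most once on each branch of the syntax tree. These theorems underlie
the safety--progress classification of properties~\cite{MP90,CP03}, and the
$\Delta_2$ form gives a translation of LTL into deterministic automata that
avoids Safra's construction~\cite{SE20}. The original proofs have a
non-elementary blow-up. Sickert and Esparza~\cite{SE20} reduced it to
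$2^{\bigO(n)}$, and Esparza, Rubio, and Sickert~\cite{ERS24} also reached this
bound by rewriting. Whether an exponential blow-up is necessary has, to our
knowledge, remained open: we know of neither a superpolynomial lower bound nor a
subexponential procedure.

In this paper, we show that it is not necessary. The exponential in~\cite{SE20}
comes from a case split, with one disjunct for each guess of which subformulae
hold infinitely often and which hold almost always. We replace this guess by a
single number, the \emph{rank} of the word.

Our approach resembles rank-based complementation of B\"uchi automata.
Havlena, Leng\'al, and \v{S}mahl\'ikov\'a~\cite{HLS22} bound ranks by traversing
the graph of strongly connected components of an automaton, using the fact that
many components do not raise the rank. They also \emph{deelevate} automata: a run
waits in a non-accepting copy and then jumps to a terminal copy that decides
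acceptance. The alternating automaton of an LTL formula has one component per
subformula, so its component graph is the syntax tree. Both ideas have analogues
on this tree, although we use none of the lemmas of~\cite{HLS22}.

Firstly, we introduce \emph{rankings}, and show that a ranking with $r+1$ values
lets us deelevate a formula into a $\Delta_2$ formula with $r+1$ disjuncts. The
ranks of independent subformulae can be \emph{added}, because each summand can be
recovered from the total by inductive counting~\cite{Imm88,Sze88}. Secondly, we
bound the ranks. A single temporal operator may double the bound, but we show
that a whole path of operators costs only a constant factor. On a given word,
either fixpoint types are irrelevant along the entire path, or some operator on
the path turns its input into a constant. Cutting the syntax tree in the middle
then gives a polynomial bound.

For a formula of length~$n$, we obtain a normal form with $n^{\bigO(1)}$ distinct
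subformulae and length $n^{\bigO(\log n)}$ (Theorem~\ref{thm:main}). Both measures
were previously bounded only by $2^{\bigO(n)}$. The number of Rabin pairs needed
for the formula drops from exponential to polynomial as well
(Corollary~\ref{cor:index}). For inputs that share subformulae, we prove that the
cost is $2^{\Theta(n)}$ in general and $n^{\Theta(k)}$ for a fixed alternation
depth~$k\geq 4$ (Section~\ref{sec:sharing}). We do not know whether the
quasi-polynomial bound on the length can be made polynomial, and we have not
optimised the degrees of the polynomials. All proofs are in the Appendix.

\section{Preliminaries}

\paragraph{Words, formulae.}
A \emph{word} is a function $w\colon\omega\to 2^{\mathit{AP}}$, where
$\mathit{AP}$ is a finite set of propositions. As in~\cite{SE20,ERS24}, formulae
are in negation normal form. They are built from the constants $\true,\false$ and
the literals $p,\neg p$ using $\wedge$, $\vee$, $\opX$, and the binary temporal
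operators $\opU,\opW,\opM,\opR$. The operators $\opX$ (next) and $\opU$ (until)
have their usual meaning, $\alpha\opW\beta$ holds if $\alpha\opU\beta$ holds or
$\alpha$ holds forever, and
\[
 \alpha\opM\beta\equiv\beta\opU(\alpha\wedge\beta),\qquad
 \alpha\opR\beta\equiv\beta\opW(\alpha\wedge\beta).
\]
We write $\opF\psi$ for $\true\opU\psi$ and $\opG\psi$ for $\psi\opW\false$. By
$\neg\psi$ we mean the dual of~$\psi$, obtained by pushing the negation to the
leaves. Two formulae \emph{agree} at a position of a word if both hold or both
fail there. All operators are monotone. They also look only forward: replacing a
subformula by one that agrees with it at all positions $\geq i$ does not change
the value of the whole formula at these positions.

The \emph{length} $|\varphi|$ is the number of occurrences of operators
in~$\varphi$. The \emph{size} $\|\varphi\|$ is the number of its distinct
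subformulae, i.e., the number of nodes when $\varphi$ is stored as a directed
acyclic graph (DAG).

\paragraph{The hierarchy.}
We call $\wedge,\vee,\opX,\opU,\opM$ the \emph{$\Sigma$-operators} and
$\wedge,\vee,\opX,\opW,\opR$ the \emph{$\Pi$-operators}. The class
$\Sigma_0=\Pi_0$ consists of the formulae without temporal operators.
$\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\Sigma$-operators, $\Pi_{i+1}$ is
the closure of $\Sigma_i$ under $\Pi$-operators, and $\Delta_i$ is the closure of
$\Sigma_i\cup\Pi_i$ under $\wedge$ and~$\vee$~\cite{CP03,SE20}. Dualisation
exchanges $\Sigma_i$ and~$\Pi_i$.

\paragraph{Guards.}
The operators $\opU,\opM$ are \emph{strong}, and $\opW,\opR$ are their respective
\emph{weak} counterparts. In $\alpha\opU\beta$ and $\alpha\opW\beta$, we call
$\alpha$ the \emph{invariant} and $\beta$ the \emph{release}. In
$\alpha\opM\beta$ and $\alpha\opR\beta$, the roles are swapped. The \emph{guard}
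of an invariant~$\theta$ is~$\theta$, and the guard of a release~$\theta$
is~$\neg\theta$.

Let $\psi$ have a binary temporal operator at its root, let $s$ be the guard of
one argument, and let $g$ be the guard of the other. Write $\psi^{\mathrm s}$ and
$\psi^{\mathrm w}$ for $\psi$ with the root made strong and weak. These two differ
exactly where both guards hold forever:
\begin{equation}\label{eq:stuck}
 \psi^{\mathrm s}\equiv\psi^{\mathrm w}\wedge\neg\opG(s\wedge g),\qquad
 \psi^{\mathrm w}\equiv\psi^{\mathrm s}\vee\opG(s\wedge g).
\end{equation}
Moreover, at every position where $\opG s$ holds, $\psi$ agrees with the formula
given in Table~\ref{tab:open}. Both facts are immediate from the semantics.

\begin{table}[t]
\caption{The value of $\psi$ at positions where $\opG s$ holds.}\label{tab:open}
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
 & $s$ guards the invariant & $s$ guards the release\\
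\midrule
strong root & $\neg\opG g$ & $\false$\\
weak root   & $\true$      & $\opG g$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Thresholds.}
For a list $Z$ of $m$ formulae, $\thr_c(Z)$ states that at least $c$ of them hold.
It is $\true$ for $c\leq0$ and $\false$ for $c>m$. Sorting networks of logarithmic
depth~\cite{AKS83} give, in polynomial time, an expression for $\thr_c(Z)$ of
length $m^{\bigO(1)}$ over the members of~$Z$ that uses only $\wedge$ and~$\vee$.

\section{Normalising LTL Formulae}\label{sec:norm}

In this section, we define ranks and reduce normalisation to the problem of
bounding them.

\subsection{Rankings}

A \emph{ranking of range~$r$} is a sequence $\gamma=(\gamma_0,\dots,\gamma_r)$ of
$\Pi_1$ formulae with $\gamma_0=\true$ such that the implications
$\gamma_{c+1}\to\gamma_c$ and $\gamma_c\to\opX\gamma_c$ are valid. We put
$\gamma_{r+1}=\false$. The \emph{rank} of a word is
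\[
 \rank_\gamma(w)=\max\{c\mid w\models\opF\gamma_c\}.
\]
A position of a word of rank~$c$ is \emph{stable} if $\gamma_c$ holds there. The
stable positions of a word form a nonempty final segment. The \emph{trivial}
ranking $(\true)$ has range~$0$ and makes every position stable.

We say that $\gamma$ \emph{resolves} a formula~$\psi$ if, for every $c\leq r$,
there are \emph{versions} $\psi^\Sigma_c\in\Sigma_1$ and $\psi^\Pi_c\in\Pi_1$ that
agree with $\psi$ at all stable positions of all words of rank~$c$. Intuitively,
once the rank is known and has been reached, $\psi$ can be written with either
type of fixpoint. We say that $\gamma$ \emph{settles} $\opG\chi$ if it resolves
$\opG\chi$ and, on each word, $\opG\chi$ has the same value at all stable
positions. That value is then the value of $\opF\opG\chi$.

A ranking~$\gamma'$ \emph{refines} $\gamma$ if every $\gamma'$-stable position is
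$\gamma$-stable and $\gamma'$ resolves all formulae that $\gamma$ resolves.
Refinement is transitive and keeps settled formulae settled.

\begin{lemma}\label{lem:closure}
Every ranking resolves the constants, the literals, and the duals of the formulae
it resolves. It also resolves every formula that agrees, at all stable positions,
both with an expression built from resolved formulae by $\Sigma$-operators and
with one built from resolved formulae by $\Pi$-operators.
\end{lemma}

In particular, resolved formulae are closed under Boolean connectives and~$\opX$.

\subsection{Rank-Based Normalisation}

Assume that $\gamma$ resolves every subformula of $\varphi$ whose root is weak.
For a rank~$c$, we define the \emph{deelevated} formula $\varphi^{(c)}$. The
translation leaves literals and constants unchanged and commutes with the
$\Sigma$-operators. For the weak operators, we set
\begin{align*}
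 \psi^{(c)}&=\alpha^{(c)}\opU\bigl(\beta^{(c)}\vee(\gamma_c\wedge\psi^\Pi_c)\bigr)
   &&\text{if }\psi=\alpha\opW\beta,\\
 \psi^{(c)}&=\bigl(\alpha^{(c)}\vee(\gamma_c\wedge\psi^\Pi_c)\bigr)\opM\beta^{(c)}
   &&\text{if }\psi=\alpha\opR\beta.
\end{align*}
Thus $\varphi^{(c)}$ waits in a copy of $\varphi$ that has only strong operators,
and at a stable position it may jump to a terminal $\Pi_1$ copy. This step adapts
the treatment of weak operators in~\cite{SE20}.

\begin{theorem}\label{thm:deelev}
Let $\gamma$ be a ranking of range~$r$ that resolves every subformula of $\varphi$
with a weak root. Then
\begin{equation}\label{eq:nf}
 \varphi\;\equiv\;\bigvee_{c=0}^{r}
 \bigl(\underbrace{\varphi^{(c)}\wedge\opF\gamma_c}_{\in\,\Sigma_2}\;\wedge\;
 \underbrace{\opG\neg\gamma_{c+1}}_{\in\,\Pi_2}\bigr).
\end{equation}
\end{theorem}

It remains to find a ranking of small range.

\section{Rank Propagation}\label{sec:prop}

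We build rankings from the leaves of the formula towards its root, using two
operations. The first records one additional bit about the limit behaviour of the
word, and doubles the number of ranks.

\begin{lemma}\label{lem:settle}
Let $\gamma$ have range~$r$, and let $\chi$ be built by $\Pi$-operators from
formulae resolved by~$\gamma$. Then $\gamma$ has a refinement of range $2r+1$ that
settles $\opG\chi$.
\end{lemma}

The second operation combines rankings. Recording the tuple of their ranks would
multiply the ranges, but the sum of the ranks is enough. At a stable position, a
lower bound on one summand is a $\Pi_1$ property. Once the total is known, so is
an upper bound, because it is a lower bound on the sum of the others.

\begin{lemma}\label{lem:sum}
Rankings of ranges $r_1,\dots,r_k$ have a common refinement of range
$r_1+\dots+r_k$, called their \emph{sum}.
\end{lemma}

\begin{example}
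Consider $\varphi=\opG\opF\bigwedge_{i=1}^m(\neg p_i\vee\opF\opG q_i)$. A split
according to which of the formulae $\opF\opG q_i$ hold has $2^m$ cases. The
ranking $\gamma_c=\thr_c(\opG q_1,\dots,\opG q_m)$ only counts them. On a word of
rank~$c$, the formula $\opF\opG q_i$ eventually agrees with the $\Sigma_1$ formula
$\theta_{i,c}=\neg\thr_c((\opG q_j)_{j\neq i})$. Hence
\[
 \varphi\equiv\bigvee_{c=0}^m\Bigl(\opF\gamma_c\wedge\opG\neg\gamma_{c+1}\wedge
 \opG\opF\bigwedge_{i=1}^m(\neg p_i\vee\theta_{i,c})\Bigr),
\]
which is a $\Delta_2$ formula with $m+1$ disjuncts.\qed
\end{example}

By~\eqref{eq:stuck}, one bit is enough to pass through any operator.

\begin{lemma}\label{lem:one}
If $\gamma$ has range~$r$ and resolves the arguments of~$\psi$, then $\gamma$ has
a refinement of range at most $2r+1$ that resolves~$\psi$.
\end{lemma}

\section{Refined Ranks}\label{sec:refined}

Lemmas~\ref{lem:sum} and~\ref{lem:one} give a range that is exponential in the
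depth of the formula. In this section, we improve the bound by treating whole
paths at once.

\subsection{Refined Ranks for Syntax Trees}

A literal or constant receives the trivial ranking. Let now $|\varphi|=n\geq1$.
Starting at the root, move to an argument of length greater than $n/2$ for as long
as there is one. Let $\psi_0$ be the occurrence of a subformula where this walk
stops, and write $\varphi=C[\psi_0]$, where the context $C$ has a single hole. The
arguments of $\psi_0$ have length at most $n/2$, and $C[\true]$ and $C[\false]$
have length less than $n/2$.

Let $\psi_0,\psi_1,\dots,\psi_k=\varphi$ be the subformulae on the path from
$\psi_0$ to the root. If the root of $\psi_j$ is binary ($j\geq1$), its argument
other than $\psi_{j-1}$ is the \emph{side}~$\theta_j$. Let $J$ be the set of those
$j\geq1$ for which this root is a binary temporal operator. For $j\in J$, let
$s_j$ be the guard of~$\theta_j$ and $g_j$ the guard of~$\psi_{j-1}$. We call
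$j\in J$ \emph{open} on a word if the word satisfies $\opF\opG s_j$.

Whether $j$ is open depends only on its side. If $j$ is not open, then
by~\eqref{eq:stuck} it does not matter whether its operator is strong or weak, so
it needs no further bit. If $j$ is open, then by Table~\ref{tab:open} the formula
$\psi_j$ is eventually constant, and by monotonicity $\varphi$ eventually agrees
with $C[\true]$ or with $C[\false]$. One bit, for the lowest open operator, tells
us which. To express this, we define
\[
 N_j=\bigwedge_{i\in J,\ i\leq j}\neg\opG s_i,\qquad
 L_j=\opG s_j\wedge N_{j-1}\quad(j\in J),\qquad
 \chi=\bigvee_{j\in J}(L_j\wedge g_j).
\]
Here $N_j$ says that nothing up to $j$ is open, and $L_j$ says that $j$ is the
lowest open index. The ranking of $\varphi$ is computed by the following rules.

\begin{enumerate}
\item[\textbf{R1}:] Compute the rankings of the arguments of $\psi_0$ recursively,
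 take their sum, and refine it by Lemma~\ref{lem:one} to resolve~$\psi_0$.
\item[\textbf{R2}:] Compute the ranking of each side $\theta_j$ recursively. If
 $j\in J$, refine it by Lemma~\ref{lem:settle} to settle $\opG s_j$.
\item[\textbf{R3}:] Take the sum of the rankings from \textbf{R1} and \textbf{R2},
 and refine it by Lemma~\ref{lem:settle} to settle $\opG\chi$.
\item[\textbf{R4}:] Compute the rankings of $C[\true]$ and $C[\false]$ recursively,
 and return their sum with the ranking from \textbf{R3}.
\end{enumerate}

\begin{lemma}\label{lem:tree}
The rules are well defined. For a formula $\varphi$ of length~$n$, they return a
ranking of range at most $8n^4$ that resolves~$\varphi$.
\end{lemma}

\begin{example}
For $\varphi=\opG\opF(a\vee\opG\opF(b\vee\opG\opF c))$, the walk stops at
$\psi_0=\opG\opF(b\vee\opG\opF c)$, so $C[\cdot]=\opG\opF(a\vee\cdot)$. The sides
of the two temporal operators in $C$ are constants, and both operators are open on
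every word. The lower one is the~$\opF$, so \textbf{R3} settles
$\opG(\neg a\wedge\neg\psi_0)$. At stable positions, $\varphi$ agrees with
$C[\false]$ if this formula holds, and with $C[\true]$ otherwise.\qed
\end{example}

\subsection{Efficient Normalisation}

We apply Lemma~\ref{lem:tree} to every subformula with a weak root, take the sum
of the resulting rankings, and use it in Theorem~\ref{thm:deelev}. This gives our
main result.

\begin{theorem}\label{thm:main}
Every LTL formula of length $n\geq2$ is equivalent to a $\Delta_2$ formula
$\Phi=\bigvee_{c=0}^{r}(\sigma_c\wedge\pi_c)$, with $\sigma_c\in\Sigma_2$ and
$\pi_c\in\Pi_2$, such that
\[
 r\leq 8n^5,\qquad \|\Phi\|=n^{\bigO(1)},\qquad |\Phi|=n^{\bigO(\log n)}.
\]
The DAG of\/ $\Phi$ can be computed in time polynomial in~$n$.
\end{theorem}

Each disjunct corresponds to one Rabin pair. The usual translations of LTL into
deterministic automata guarantee only $2^{\bigO(n)}$ pairs or
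priorities~\cite{VW94,Pit07,EKS20,SE20}.

\begin{corollary}\label{cor:index}
The language of an LTL formula of length $n\geq2$ is recognised by a deterministic
Rabin automaton with at most $8n^5+1$ pairs. It is also recognised by a
deterministic parity automaton with $2^{2^{\bigO(n)}}$ states and $\bigO(n^5)$
priorities.
\end{corollary}

\subsection{Refined Ranks for Formulae with Sharing}\label{sec:sharing}

The rules \textbf{R1}--\textbf{R4} use the fact that the input is a tree. If it is
a DAG, we can still bound the rank by the number of alternations.

\begin{theorem}\label{thm:dag}
Let $\varphi\in\Delta_k$ with $k\geq1$ and $\|\varphi\|=n\geq2$. Then $\varphi$ has
an equivalent $\Delta_2$ formula of size
$\min\{2^{\bigO(n)},n^{\bigO(k)}\}$.
\end{theorem}

The next theorem shows that both bounds have the right form. For $m=1$ it gives
$2^{\Omega(n)}$, and for fixed $k$ it gives $\Omega(n^k)$ for formulae
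in~$\Delta_{2k}$. In particular, the exponential procedures of~\cite{SE20,ERS24}
cannot be replaced by a subexponential one on inputs with sharing.

\begin{theorem}\label{thm:lower}
For every $k\geq1$ and odd $m\geq1$, there is a formula
$\varphi_{k,m}\in\Delta_{2k}$ of size $\bigO(km)$ such that every equivalent
$\Delta_2$ formula has size at least $(m+1)^k-1$.
\end{theorem}

\section{Related Work}

\emph{Normal forms} for LTL originate in~\cite{LPZ85,MP90,CMP92}. The classical
route passes through counter-free automata, whose translation back to LTL was made
elementary by Boker, Lehtinen, and Sickert~\cite{BLS22}. The closest predecessors
of our work are the direct procedures of~\cite{SE20,ERS24}, which grew out of the
Master Theorem of Esparza, K\v{r}et\'insk\'y, and Sickert~\cite{EKS20}. From them
we take the observation that suitable advice lets one replace subformulae by
$\Sigma_1$ and $\Pi_1$ formulae from some position on. Our contribution is to
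compress this advice to a number of polynomial magnitude.

\emph{Ranks} were used by Kupferman and Vardi~\cite{KV01} to complement B\"uchi
automata and to translate alternating B\"uchi automata into weak ones. Daviaud,
Jurdzi\'nski, and Lehtinen~\cite{DJL19} treated parity automata in a similar way.
The weak automata produced there may alternate many times between accepting and
rejecting components. Structural rank bounds for B\"uchi automata and the term \emph{deelevation} come
from~\cite{HLS22}. Our ranks are attached to words, rather than to the vertices of
a run DAG, and are closer to the chains of Wagner~\cite{Wag79}. The proof of
Theorem~\ref{thm:lower} is an instance of his argument with nested loops.

\emph{Counting} as a way to eliminate negation is due to Immerman~\cite{Imm88} and
Szelepcs\'enyi~\cite{Sze88}, and, for monotone circuits on inputs of known weight,
to Berkowitz~\cite{Ber82}. Lemma~\ref{lem:sum} applies this device to temporal
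formulae. Gottlob~\cite{Got95} used weighted counts to show that a tree of
dependent NP queries can be evaluated with logarithmically many oracle calls,
while DAGs of queries capture $\mathrm{P}^{\mathrm{NP}}$. Our distinction between
trees and DAGs parallels his.

\emph{Balancing} a formula by substituting both constants for a middle subformula
goes back to Spira~\cite{Spi71}. It does not apply directly to LTL, where the
value of a subformula varies with the position. The distinction between open and
non-open operators is what makes it applicable here. Kuhtz and
Finkbeiner~\cite{KF09} used tree contraction on LTL formulae for a different
purpose, the parallel evaluation of a formula on a finite word.

\appendix

\section{Proofs of Section~\ref{sec:norm}}

\proofof{Lemma~\ref{lem:closure}}
Constants and literals are their own versions. For the dual of a resolved
formula~$\psi$, take $(\neg\psi)^\Sigma_c=\neg(\psi^\Pi_c)$ and
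$(\neg\psi)^\Pi_c=\neg(\psi^\Sigma_c)$. For the last statement, replace the
resolved formulae by their $\Sigma_1$ versions for rank~$c$ in the first
expression, and by their $\Pi_1$ versions in the second. The results lie in
$\Sigma_1$ and $\Pi_1$, respectively. On a word of rank~$c$, the replacement does
not change any value at a stable position, because these positions form a final
segment and the operators look only forward.\qed

\proofof{Theorem~\ref{thm:deelev}}
The formulae $\varphi^{(c)}$ and $\opF\gamma_c$ are built from $\Pi_1$ formulae by
$\Sigma$-operators, so they lie in~$\Sigma_2$. Since $\neg\gamma_{c+1}\in\Sigma_1$,
we have $\opG\neg\gamma_{c+1}\in\Pi_2$. A word satisfies
$\opF\gamma_c\wedge\opG\neg\gamma_{c+1}$ iff its rank is~$c$. It therefore suffices
to show that, on a word of rank~$c$, each subformula $\psi$ of $\varphi$ agrees
with $\psi^{(c)}$ at \emph{all} positions.

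We use structural induction, in which only the weak operators need an argument.
The formula $\gamma_c\wedge\psi^\Pi_c$ holds exactly at the stable positions that
satisfy~$\psi$. Let $\psi=\alpha\opW\beta$. If $\psi^{(c)}$ holds at~$i$, then
$\alpha$ holds from $i$ until a position that satisfies $\beta$ or~$\psi$, so
$\psi$ holds at~$i$. Conversely, let $\psi$ hold at~$i$. If $\alpha\opU\beta$ holds
there, then so does~$\psi^{(c)}$. Otherwise $\alpha$, and hence~$\psi$, holds at
all positions $\geq i$. One of them is stable and witnesses~$\psi^{(c)}$.

Let $\psi=\alpha\opR\beta$. If $\psi^{(c)}$ holds at~$i$, then $\beta$ holds from
$i$ up to and including a position that satisfies $\alpha$ or~$\psi$, so $\psi$
holds at~$i$. Conversely, if $\psi$ holds at~$i$, then either $\alpha\opM\beta$
holds there, or $\beta$ and $\psi$ hold at all positions $\geq i$. In both cases
$\psi^{(c)}$ holds at~$i$, as before.\qed

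\section{Proofs of Section~\ref{sec:prop}}

\proofof{Lemma~\ref{lem:settle}}
Substituting $\Pi_1$ versions into $\chi$ gives, for each~$c$, a formula
$\chi_c\in\Pi_1$ that agrees with $\chi$ at the stable positions of words of
rank~$c$. For $0\leq c\leq r$, put
\[
 \gamma'_{2c}=\gamma_c,\qquad
 \gamma'_{2c+1}=\gamma_{c+1}\vee(\gamma_c\wedge\opG\chi_c).
\]
These formulae lie in~$\Pi_1$, each implies the preceding one, and each remains
true once it holds. So $\gamma'$ is a ranking of range $2r+1$.

Consider a word of $\gamma$-rank~$c$. Then $\gamma_{c+1}$ holds nowhere, so
$\gamma'_{2c+1}$ holds exactly at the $\gamma$-stable positions that satisfy
$\opG\chi$. There are two cases.
\begin{itemize}
\item If the word satisfies $\opF\opG\chi$, its $\gamma'$-rank is $2c+1$. The
 $\gamma'$-stable positions are $\gamma$-stable and satisfy $\opG\chi$.
\item Otherwise its $\gamma'$-rank is~$2c$. The stable positions are unchanged,
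 and $\opG\chi$ holds nowhere.
\end{itemize}
Thus $\opG\chi$ is settled, with the versions $\true$ for odd ranks and $\false$
for even ranks. A formula resolved by $\gamma$ uses its versions for rank~$c$ at
both new ranks $2c$ and $2c+1$.\qed

\proofof{Lemma~\ref{lem:sum}}
Let the rankings be $\gamma^1,\dots,\gamma^k$. Let $Z$ list the formulae
$\gamma^j_a$ for all $j$ and $1\leq a\leq r_j$, and let $Z_{-j}$ be $Z$ without the
entries that come from~$\gamma^j$. Put $\gamma_c=\thr_c(Z)$ for
$0\leq c\leq\sum_jr_j$. The members of $Z$ lie in $\Pi_1$ and remain true once they
hold, so $\gamma$ is a ranking.

Fix a word, and let $\rho_j$ be its $\gamma^j$-rank. At any position, at most
$\rho_j$ entries from $\gamma^j$ hold, with equality iff the position is
$\gamma^j$-stable. Hence the $\gamma$-rank is $c=\sum_j\rho_j$, and a position is
$\gamma$-stable iff it is $\gamma^j$-stable for all~$j$.

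For $0\leq a\leq r_j$, consider the $\Pi_1$ formula
\[
 E^j_{c,a}=\gamma^j_a\wedge\thr_{c-a}(Z_{-j}).
\]
At a $\gamma$-stable position, its first conjunct holds iff $a\leq\rho_j$. Its
second conjunct holds iff $c-\rho_j\geq c-a$, i.e., iff $a\geq\rho_j$. So
$E^j_{c,a}$ holds iff $a=\rho_j$. If $\gamma^j$ resolves $\psi$ with versions
$\psi^\Sigma_a$ and $\psi^\Pi_a$, then
\[
 \bigwedge_{a=0}^{r_j}\bigl(\neg E^j_{c,a}\vee\psi^\Sigma_a\bigr)\in\Sigma_1
 \qquad\text{and}\qquad
 \bigvee_{a=0}^{r_j}\bigl(E^j_{c,a}\wedge\psi^\Pi_a\bigr)\in\Pi_1
\]
are versions of $\psi$ for the $\gamma$-rank~$c$.\qed

\proofof{Lemma~\ref{lem:one}}
If the root of $\psi$ is $\wedge$, $\vee$, or~$\opX$, then $\gamma$ already
resolves~$\psi$. Otherwise, let $s$ and $g$ be the guards of the arguments, and
settle $\opG(s\wedge g)$ by Lemma~\ref{lem:settle}. By~\eqref{eq:stuck}, $\psi$ is
equivalent both to an expression with $\Sigma$-operators and to one with
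$\Pi$-operators over its arguments, $\opG(s\wedge g)$, and $\neg\opG(s\wedge g)$.
All of these are resolved, so Lemma~\ref{lem:closure} applies.\qed

\section{Proofs of Section~\ref{sec:refined}}

\proofof{Lemma~\ref{lem:tree}}
We use induction on~$n$. The case $n=0$ is covered by Lemma~\ref{lem:closure}. For
$n\geq1$, all recursive calls are made on formulae of length at most $n/2$. Let
$\gamma$ be the sum formed in \textbf{R3}, before $\opG\chi$ is settled. It
resolves $\psi_0$ and all sides, and it settles $\opG s_j$ for each $j\in J$. In
particular, it resolves all $N_j$ and~$L_j$. At a stable position, $N_j$ holds iff
no index $\leq j$ is open, and $L_j$ holds iff $j$ is the least open index.

\myclaim{1}{The ranking $\gamma$ resolves $N_j\wedge\psi_j$ for $0\leq j\leq k$,
and it resolves~$\chi$.}

Let $\widehat\psi_j$ and $\widetilde\psi_j$ arise from $\psi_j$ by making the
binary temporal operators at the roots of $\psi_1,\dots,\psi_j$ strong and weak,
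respectively. The formula $\psi_0$ and the sides stay unchanged. If $i\in J$ is not
open, then $\opG s_i$ holds nowhere. By~\eqref{eq:stuck}, the strong and the weak
operator at $i$ then give the same value everywhere, whatever the other argument
is. So if no index $\leq j$ is open, $\psi_j$, $\widehat\psi_j$, and
$\widetilde\psi_j$ agree at all positions.

It follows that $N_j\wedge\psi_j$ agrees at all stable positions with
$N_j\wedge\widehat\psi_j$ and with $N_j\wedge\widetilde\psi_j$. These expressions
are built from $N_j$, $\psi_0$, and the sides by $\Sigma$-operators and by
$\Pi$-operators, respectively. By Lemma~\ref{lem:closure}, $N_j\wedge\psi_j$ is
resolved, and so is $N_j\wedge\neg\psi_j\equiv N_j\wedge\neg(N_j\wedge\psi_j)$.
Since $g_j$ is $\psi_{j-1}$ or $\neg\psi_{j-1}$, every disjunct of $\chi$ is
resolved. This proves the claim and shows that \textbf{R3} is well defined.

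\smallskip
From now on, stability refers to the ranking returned by \textbf{R4}. This ranking
refines~$\gamma$, settles $\opG\chi$, and resolves $C[\true]$ and $C[\false]$. For
$j\in J$, let $b_j$ be the entry of Table~\ref{tab:open} for $\psi_j$ and the
guard~$s_j$, with $\opG\chi$ in place of $\opG g$. Put
$b=\bigvee_{j\in J}(L_j\wedge b_j)$, which is a resolved formula.

\myclaim{2}{At all stable positions, $\varphi$ agrees with}
\begin{equation}\label{eq:cases}
 (N_k\wedge\varphi)\;\vee\;(\neg N_k\wedge b\wedge C[\true])\;\vee\;
 (\neg N_k\wedge\neg b\wedge C[\false]).
\end{equation}

If no index is open, then $N_k$ holds and there is nothing to prove. Otherwise,
let $j$ be the least open index. At all stable positions, $\opG s_j$ holds and
$\chi$ agrees with~$g_j$. Hence $\opG\chi$ agrees with $\opG g_j$ there, and by
Table~\ref{tab:open}, $\psi_j$ agrees with $b_j$ and thus with~$b$. Because
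$\opG\chi$ is settled, this value is the same at all stable positions.

Suppose that the value is false. By monotonicity, $\psi_j$ remains false at all
stable positions when the chosen occurrence of $\psi_0$ is replaced by~$\false$.
The part of $\varphi$ above $\psi_j$ looks only forward, so $\varphi$ agrees with
$C[\false]$ at these positions. If the value is true, the same argument shows that
$\varphi$ agrees with $C[\true]$. This proves the claim.

\smallskip
Formula~\eqref{eq:cases} is a Boolean combination of resolved formulae, since
$N_k\wedge\varphi$ is resolved by Claim~1. Therefore $\varphi$ is resolved.

It remains to bound the range. Let $n_1,n_2,\dots$ be the lengths of the arguments
of $\psi_0$ and of the sides, and let $r_1,r_2,\dots$ be the ranges of their
rankings. We have $n_i\leq n/2$ and $\sum_in_i\leq n$, so by induction
\[
 \sum_ir_i\leq 8\sum_in_i^4\leq 8n(n/2)^3=n^4 .
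\]
Rules \textbf{R1} and \textbf{R2} settle at most $k+1\leq n$ formulae, so $\gamma$
has range at most $2n^4+n$. After \textbf{R3}, the range is at most $4n^4+2n+1$.
Rule \textbf{R4} adds at most $2\cdot8(n/2)^4=n^4$. The total is at most
$5n^4+2n+1\leq8n^4$.\qed

\proofof{Theorem~\ref{thm:main}}
At most $n$ subformulae have a weak root. By Lemmas~\ref{lem:tree}
and~\ref{lem:sum}, the sum of their rankings has range $r\leq8n^5$ and resolves
all of them. (If there is none, we use the trivial ranking.) Let $\Phi$ be the
right-hand side of~\eqref{eq:nf}. We need to bound its size and its length.

For each ranking built, we \emph{store} its members, the versions of those
formulae that later steps need, and the duals of all of these. The needed formulae
are the ones named in \textbf{R1}--\textbf{R4} and in the proof of
Lemma~\ref{lem:tree}, together with the weak subformulae in the final sum. There
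are $\bigO(n)$ of them per ranking. All ranges are at most $8n^5$. The proofs above
therefore obtain each stored formula by substituting previously stored formulae
into a template of length at most~$t$, for a fixed polynomial $t=t(n)$. The
templates for Lemma~\ref{lem:sum} use the threshold formulae of~\cite{AKS83}. All
templates can be constructed in polynomial time.

A single call of the rules builds $\bigO(n)$ rankings, so it stores polynomially
many formulae. The number of calls on formulae of positive length satisfies
$T(0)=0$, $T(1)=1$, and
\[
 T(n)\leq 1+\sum_iT(n_i)+2T(n'),\qquad
 n_i,n'\leq n/2,\quad \sum_in_i\leq n .
\]
By induction, $T(n)\leq1+n^3/4+n^3/4\leq n^3$ for $n\geq2$. So polynomially many
formulae are stored in total, and each contributes $\bigO(t)$ nodes to the DAG.
Finally, $\Phi$ is itself a template of length $\bigO(n(r+1))$ over stored
formulae, because the definition of $\varphi^{(c)}$ uses each argument once. This
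gives the bounds on the size and on the running time.

For the length, we count how many substitutions are nested. Within one call, the
following stages depend on one another:
\begin{enumerate}
\item the sum in \textbf{R1};
\item settling in \textbf{R1} and, independently for each side, in \textbf{R2};
\item resolving $\psi_0$;
\item the sum in \textbf{R3}, which is a single step for all summands;
\item resolving the formulae $N_j$, $L_j$, $N_j\wedge\psi_j$, and then~$\chi$,
 where each $N_j\wedge\psi_j$ is obtained directly from $\widehat\psi_j$ and
 $\widetilde\psi_j$;
\item settling $\opG\chi$;
\item the sum in \textbf{R4};
\item resolving $\varphi$ by~\eqref{eq:cases}.
\end{enumerate}
Each stage nests a bounded number of substitutions. The recursion has depth at
most $\log_2n+1$, so $\bigO(\log n)$ substitutions are nested overall. Each
multiplies the length by a polynomial, and hence $|\Phi|=n^{\bigO(\log n)}$.\qed

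\proofof{Corollary~\ref{cor:index}}
The language of a $\Pi_2$ formula is recognised by a deterministic B\"uchi
automaton, and that of a $\Sigma_2$ formula by a deterministic co-B\"uchi
automaton~\cite{CMP92,SE20}. The product of these automata for all $\sigma_c$ and
$\pi_c$ from Theorem~\ref{thm:main} is a deterministic Rabin automaton with $r+1$
pairs. The index appearance record (see~\cite{Lod99}) converts it into a
deterministic parity automaton with $\bigO(r+1)$ priorities.

The formula also has a deterministic parity automaton with $2^{2^{\bigO(n)}}$
states~\cite{VW94,Pit07}. Every deterministic parity automaton can be relabelled,
without changing its states or transitions, to use the least number of priorities
among all deterministic parity automata for its language~\cite{CM99}. This yields
both bounds at once.\qed

\proofof{Theorem~\ref{thm:dag}}
In both constructions below, the number of stored formulae and the sizes of the
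templates are polynomial in $n$ and in the final range. The same holds for
formula~\eqref{eq:nf}, as each distinct subformula is translated once per rank. It
is therefore enough to bound the range of a ranking that resolves all subformulae.

Start from the trivial ranking and apply Lemma~\ref{lem:one} to the distinct
subformulae, arguments first. The resulting range is less than~$2^n$.

For the second bound, let $\mathcal S$ consist of the subformulae of $\varphi$ and
their duals. We construct rankings $\gamma^i$ of range $r_i\leq(3n)^i$ that resolve
$\mathcal S\cap\Delta_i$, starting with the trivial ranking for $i=0$. Let
$\psi\in\mathcal S\cap\Sigma_{i+1}$ have a strong root. Then $\neg\psi$ is built by
$\Pi$-operators from formulae in $\mathcal S\cap\Sigma_i$, so
Lemma~\ref{lem:settle} gives a refinement of $\gamma^i$ that settles
$\opG\neg\psi$. There are at most $n$ such formulae~$\psi$. Let $\gamma^{i+1}$ be
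the sum of these refinements, or $\gamma^i$ if there are none. Its range is at most
$n(2r_i+1)\leq(3n)^{i+1}$.

At stable positions, each such $\psi$ agrees with
$\neg\opG\neg\psi\wedge\psi^{\mathrm w}$. Indeed, if $\opG\neg\psi$ holds at the
stable positions, both formulae are false there. Otherwise $\psi$ holds infinitely
often. Then there is no position from which both its guards hold forever, and
\eqref{eq:stuck} applies. By structural induction and Lemma~\ref{lem:closure},
$\gamma^{i+1}$ resolves $\mathcal S\cap\Sigma_{i+1}$. Here we use that a
$\Sigma_{i+1}$ formula with a weak root lies in $\Pi_i$ and is already resolved.
Taking duals and Boolean combinations, $\gamma^{i+1}$ resolves
$\mathcal S\cap\Delta_{i+1}$.\qed

\proofof{Theorem~\ref{thm:lower}}
We use propositions $p_{i,a}$ for $1\leq i\leq k$ and $1\leq a\leq m$. Let
$K=(m+1)^k-1$. We identify a number $x\in\{0,\dots,K\}$ that has the digits
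$x_1,\dots,x_k$ in base $m+1$, most significant first, with the letter
$\{p_{i,a}\mid x_i\geq a\}$. Put $e_0=\true$ and
\[
 b_{i,a}=\opG\opF(e_{i-1}\wedge p_{i,a}),\qquad
 e_i=e_{i-1}\wedge\bigwedge_{a=1}^m
 \bigl((p_{i,a}\wedge b_{i,a})\vee(\neg p_{i,a}\wedge\neg b_{i,a})\bigr).
\]
With $b_{k,m+1}=\false$, let
\[
 \varphi_{k,m}=\bigvee_{a\leq m,\ a\text{ odd}}(b_{k,a}\wedge\neg b_{k,a+1}).
\]
By induction, $b_{i,a}\in\Pi_{2i}$ and $e_i\in\Delta_{2i}$, so
$\varphi_{k,m}\in\Delta_{2k}$. Counting each formula together with its dual gives
$\|\varphi_{k,m}\|=\bigO(km)$.

Consider a word over $\{0,\dots,K\}$, and let $y$ be the largest letter that occurs
infinitely often. By induction on~$i$, the formula $b_{i,a}$ holds iff $y_i\geq a$,
and $e_i$ holds at a position iff the letter there has the same first $i$ digits
as~$y$. So $\varphi_{k,m}$ holds iff $y_k$ is odd. As the base is even, this means
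that $y$ is odd.

Let $\Phi\in\Delta_2$ be equivalent to $\varphi_{k,m}$. It is a Boolean combination
of $h\leq\|\Phi\|$ distinct formulae from $\Sigma_2\cup\Pi_2$. For each of them,
take a complete deterministic B\"uchi automaton for its language or for the
complement~\cite{CMP92,SE20}, and let $\mathcal D$ be the product of these $h$
automata. Choose a reachable bottom strongly connected component $S_K$ of
$\mathcal D$ restricted to the letters $0,\dots,K$. For $y=K-1,\dots,0$, choose a
bottom strongly connected component $S_y\subseteq S_{y+1}$ of $\mathcal D$
restricted to the letters $0,\dots,y$. It exists because $S_{y+1}$ is closed under
these letters.

For each~$y$, there is a word $w_y$ over $\{0,\dots,K\}$ whose run reaches $S_y$
and afterwards reads only letters $\leq y$, taking each such transition of $S_y$
infinitely often. The largest letter that recurs in $w_y$ is~$y$. Let $B_y$ be the
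set of those of the $h$ automata that accept~$w_y$. An automaton belongs to $B_y$
iff one of its accepting states occurs in a tuple of~$S_y$, so
$B_0\subseteq B_1\subseteq\dots\subseteq B_K$. The set $B_y$ determines whether
$w_y\models\Phi$, and the answer alternates with~$y$. Hence all inclusions are
strict, and $\|\Phi\|\geq h\geq K$.\qed

\end{document}
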